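\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\arrows}{\rightrightarrows}
\title{{\bf Extension of Metrics on Proper Groupoids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a proper Lie groupoid over $M$. We solve the extension problem, which asks when a transversely invariant Riemannian metric on $M$ is induced by a groupoid metric on the arrows or on the composable pairs. A metric extends exactly when its dual is invariant modulo the ideal generated by the anchor. We then determine the groupoids on which every transversely invariant metric extends, in terms of the moment maps of their normal representations. Extension is always possible when the isotropy is abelian or the orbits have codimension at most three, but it fails for $SU(2)$ acting on $\R^4$. The proof combines averaging and the local normal form of a proper groupoid with Malgrange's division theorem.
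\end{abstract}

\section{Introduction}

A Riemannian metric on the base of a Lie groupoid $G\arrows M$ is called a {\bf 0-metric} if the arrows act isometrically on the normal spaces to the orbits. This is the weakest natural compatibility between a metric and a groupoid. To use geodesics in the study of $G$ itself one needs more: a {\bf 1-metric} on the arrows, making the source and target maps Riemannian submersions, or better a {\bf 2-metric} on the composable pairs, which also takes the multiplication into account. Each of these induces a 0-metric. The {\bf extension problem} asks which 0-metrics arise in this way.

Every proper groupoid has a 2-metric \cite{dHF1}. However, the averaging procedure which constructs it changes the metric on $M$, so it does not answer the question. The answer is known to be positive for regular proper groupoids \cite{dHdM}. To our knowledge the case with singular orbits has remained open, even for actions of compact groups.

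We show that in this case there is an obstruction, and we identify it. Regard a metric as a quadratic function on $T^*M$. It is a 0-metric when it is invariant on the {\em set} of covectors conormal to the orbits. It turns out to extend precisely when it is invariant modulo the {\em ideal} generated by the vector fields in the image of the anchor. This ideal cuts out the conormal set, but at a singular orbit it need not contain every function which vanishes there.

The discrepancy is measured by a graded vector space attached to the normal representation at each point, which we call its defect. Our main theorem says that every 0-metric extends if and only if the defect vanishes at each point which is not fixed, and carries the trivial action of the isotropy group at each fixed point. Otherwise the 0-metrics which extend are nowhere dense. As a consequence, extension is always possible for proper actions of abelian groups, and for proper groupoids whose orbits have codimension at most three. It fails for the standard action of $U(m)$ on $\C^m$, $m\ge2$. For actions of $SU(2)$ we obtain a complete list of the exceptions.

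After the definitions we give an explicit 0-metric on $\R^4$ which does not extend, and we state the main theorem. We then treat extension to the arrows, where properness plays no role, and extension from the arrows to the whole nerve. The next two sections relate the defect to Taylor series and compute it in several cases. The main theorem and its corollaries come last. An appendix states three results which we quote from the literature.

The notions of 1-metric, 0-metric and 2-metric are due respectively to Gallego, Gualandri, Hector and Revent\'os \cite{GGHR}, to Pflaum, Posthuma and Tang \cite{PPT}, and to del Hoyo and Fernandes \cite{dHF1}. The last paper shows that 0-metrics on foliation groupoids extend to 1-metrics, and gives a non-proper groupoid on which they do not. Del Hoyo and de Melo \cite{dHdM} settled the regular proper case in their work on invariant linearization. The passage from 1-metrics to higher ones in Section \ref{sec-nerve} is the ``gauge trick'' of \cite{dHF1,dHF2}, used for the same purpose in \cite{dHdM}. The infinitesimal half of our criterion, condition (K1) below, comes from the Killing Lie algebroids of Kotov and Strobl \cite{KS}. In the form used here it is the definition of a module singular Riemannian foliation by Nahari and Strobl \cite{NS}, who list Riemannian groupoids among their examples. That the components of a moment map may fail to generate the ideal of its zero set was studied by Arms, Gotay and Jennings \cite{AGJ}, with $SU(2)$ on $T^*\C^2$ as an example. Most of our vanishing results for the defect rest on the work of Herbig and Schwarz \cite{HS}.

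\section{Definition of groupoid metrics}
\label{sec-def}

Manifolds are Hausdorff and second countable, and all objects are smooth unless we say otherwise. We write $s$ and $t$ for the source and target maps of $G\arrows M$, and $\rho:A\to TM$ for the anchor of its Lie algebroid. The groupoid is {\bf proper} if $(t,s):G\to M\times M$ is a proper map. The isotropy group $G_x$ acts on the normal space $N_x=T_xM/\rho(A_x)$. A point is {\bf fixed} if it is the only point of its orbit. A {\bf local bisection} is a local section $\sigma$ of $s$ for which $\phi=t\circ\sigma$ is an open embedding. One passes through every arrow.

By a {\bf Hamiltonian} on a manifold $P$ we mean a section of $S^2TP$, regarded as a fibrewise quadratic function on $T^*P$. Vector fields are fibrewise linear functions, so the product of two of them is a Hamiltonian. We identify each Riemannian metric with its dual, so that metrics are the positive definite Hamiltonians. Given a submersion $\pi:P\to P'$, we say that $L$ {\bf projects} to $H$ if $L(\pi^*\xi)=H(\xi)$ at every point of $P$, for every covector $\xi$ at the image point. For metrics this says that $\pi$ is a Riemannian submersion.

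The {\bf conormal set} $C\subseteq T^*M$ is the union of the annihilators $C_x$ of the spaces $\rho(A_x)$. An arrow $g$ from $x$ to $y$ acts from $C_x$ to $C_y$ by the rule $t^*(g\xi)=s^*\xi$ in $T_g^*G$. We view a point of the nerve $G^{(n)}$ as a family of arrows $(g_{ij})_{0\le i,j\le n}$ with $g_{ij}g_{jk}=g_{ik}$. The symmetric group $S_{n+1}$ permutes the indices, and each face map omits one of them.

\begin{dfn}
A {\bf 0-metric} is a metric on $M$ whose restriction to $C$ is $G$-invariant. For $n\ge1$, an {\bf $n$-metric} is an $S_{n+1}$-invariant metric on $G^{(n)}$ which projects under the face maps to a metric on $G^{(n-1)}$. It is an {\bf extension} of the metric on $M$ obtained by projecting $n$ times. A {\bf simplicial metric} is a sequence of $n$-metrics, $n\ge0$, each projecting to the previous one.
\end{dfn}

Let $\cF$ be the sheaf of vector fields $\rho(a)$, where $a$ is a local section of $A$. We need two sheaves of Hamiltonians on $M$:
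\begin{align*}
\cI&=\{\text{Hamiltonians which vanish on }C\},\\
\cJ&=\{\text{Hamiltonians locally of the form }\textstyle\sum_j X_jY_j\text{ with }X_j\in\cF\}.
\end{align*}
Here the sum is finite and the $Y_j$ are arbitrary vector fields. Clearly $\cJ\subseteq\cI$.

Conjugation by a local bisection is a local automorphism of $G$ covering $\phi$. Hence $\phi^*$ preserves $\cF$ and $\cJ$. The Lie derivative $\cL_X$ for $X\in\cF$ also preserves them, because $\cF$ is involutive.

\begin{dfn}
A metric $H$ on $M$ is {\bf Killing} for $G$ if

{\rm (K1)} $\cL_XH\in\cJ$ for every $X\in\cF$;

{\rm (K2)} $\phi^*H-H\in\cJ$ for every local bisection $\sigma$, where $\phi=t\circ\sigma$.
\end{dfn}

If $H^\sharp:T^*M\to TM$ is the symmetric map associated with $H$, then
\begin{equation}
\label{eq-leibniz}
\cL_{fX}H=f\,\cL_XH-2X\cdot H^\sharp(df).
\end{equation}
It is therefore enough to check (K1) on local generators of $\cF$. A 0-metric satisfies the same two conditions with the larger sheaf $\cI$ in place of $\cJ$.

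\begin{lemma}
\label{lem-I}
If $H$ is a 0-metric, then $\phi^*H-H\in\cI$ for every local bisection, and $\cL_XH\in\cI$ for every $X\in\cF$.
\end{lemma}
\pf
Let $\xi\in C_x$ and $g=\sigma(x)$. Pulling back $t^*(g\xi)=s^*\xi$ by $\sigma$ gives $\phi^*(g\xi)=\xi$. Thus $(\phi^*H)(\xi)=H(g\xi)=H(\xi)$. The local flow of $X\in\cF$ is induced by a family of local bisections, so the second assertion follows by differentiation.
\qed

\section{The defect of a representation}
\label{sec-defect}

Let $V$ be a finite-dimensional real representation of a compact Lie group $K$. The moment map of the action on $T^*V=V\times V^*$ has components
$$\mu_a(v,\xi)=\langle\xi,av\rangle,\qquad a\in{\mathfrak k}.$$
Its zero set $Z$ is the conormal set of the action groupoid $K\ltimes V$. Among the real polynomials on $V\times V^*$ which are homogeneous quadratic in $\xi$, let $I(V)$ consist of those which vanish on $Z$. Let $J(V)\subseteq I(V)$ consist of those in the ideal generated by the $\mu_a$.

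\begin{dfn}
The {\bf defect} of $V$ is the $K$-module $D(V)=I(V)/J(V)$.
\end{dfn}

Since $Z$ is preserved when $v$ is rescaled, $I(V)$, $J(V)$ and $D(V)$ are graded by the degree in $v$. Their graded pieces are finite-dimensional.

\begin{dfn}
A point $x$ in the base of a proper groupoid is {\bf obstructing} if either $x$ is not fixed and $D(N_x)\ne0$, or $x$ is fixed and $G_x$ acts nontrivially on $D(N_x)$.
\end{dfn}

The next example shows directly how the defect prevents extension.

\begin{ex}[A 0-metric which does not extend]
\label{ex-su2}
{\em
Let $K=SU(2)$, the group of unit quaternions, act on $V={\mathbb H}=\R^4$ by left multiplication, and identify $V^*$ with $V$. The orbits are the origin and the spheres around it, so $Z$ is the set of linearly dependent pairs $(v,\xi)$. Hence
$$q(v,\xi)=\xi_1(v_1\xi_2-v_2\xi_1)$$
belongs to $I(V)$.

We claim that $q\notin J(V)$. Otherwise, by comparing degrees, we would have $q=\langle\xi,a(\xi)v\rangle$ for a linear map $a$ from $\R^4$ to the imaginary quaternions. Comparing the coefficients of $v$ gives
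$$a(\xi)\,\xi=\xi_1\,(-\xi_2,\xi_1,0,0).$$
So $a$ vanishes on the hyperplane $\xi_1=0$, and $a(\xi)=\xi_1a_0$ for a constant $a_0$. Then left multiplication by $a_0$ has rank two, which is impossible. Since $-1\in K$ changes the sign of $q$, the origin is obstructing.

Now take a function $\chi:\R^4\to[0,1]$ with compact support in the open unit ball and equal to $1$ near $0$. Put
$$H(v,\xi)=|\xi|^2+\chi(v)\,q(v,\xi).$$
This is positive definite, because $|q|\le|v||\xi|^2$. It agrees with the Euclidean metric on $Z$, so it is a 0-metric for $K\ltimes V$.

Suppose that a Hamiltonian $L$ on $K\times V$ projects to $H$ under both $s(k,v)=v$ and $t(k,v)=kv$. Trivialize $T^*K$ by left translation. At the arrow $(-1,v)$ we have $s^*\xi=(0,\xi)$ and $t^*(-\xi)=(\mu(v,\xi),\xi)$. For small $v$ this gives
$$-2q(v,\xi)=L_{(-1,v)}(\mu(v,\xi),\xi)-L_{(-1,v)}(0,\xi).$$
Replace $v$ by $\varepsilon v$, divide by $\varepsilon$, and let $\varepsilon\to0$. The right side tends to twice the bilinear form of $L_{(-1,0)}$ evaluated on $(\mu(v,\xi),0)$ and $(0,\xi)$. This lies in $J(V)$, a contradiction. Thus $H$ has no extension to a 1-metric, not even to a continuous one.
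}
\end{ex}

\begin{ex}[Transitive actions on spheres]
\label{ex-spheres}
{\em
Suppose that $K\subseteq O(n)$ is transitive on $S^{n-1}$, contains $-1$, and has dimension less than $(n^2-1)/3$. Again $Z$ is the set of dependent pairs. The degree one part of $I(\R^n)$ is the kernel of the substitution $\xi=v$, which maps onto the cubic polynomials in $v$. Its dimension is
$$\frac{n^2(n+1)}{2}-\frac{n(n+1)(n+2)}{6}=\frac{n(n^2-1)}{3}.$$
The degree one part of $J(\R^n)$ has dimension at most $n\dim K$. So the defect is nonzero in degree one, where $-1$ acts by a change of sign. The origin is therefore obstructing. This applies to $U(m)$ on $\C^m$ for $m\ge2$, to $Sp(m)$ on ${\mathbb H}^m$, and to $Spin(9)$ on $\R^{16}$.
}
\end{ex}

\section{The main theorem}
\label{sec-main}

The first part of the theorem decides whether a given metric extends. The second decides whether they all do. We give the set of 0-metrics the topology of $C^\infty$ convergence on compact sets.

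\begin{thm}
\label{thm-main}
Let $G\arrows M$ be a proper Lie groupoid.

{\rm (A)} For a metric $H$ on $M$ the following are equivalent: $H$ extends to a 1-metric; $H$ extends to a 2-metric; $H$ extends to a simplicial metric; $H$ is Killing for $G$. If the source fibres are connected, condition {\rm (K1)} alone is sufficient.

{\rm (B)} Every 0-metric extends if and only if $M$ has no obstructing point. If there is an obstructing point, then the 0-metrics which extend are nowhere dense among all 0-metrics.
\end{thm}

\section{Extension to the arrows}
\label{sec-arrows}

In this section $G$ need not be proper. A {\bf lift} of a metric $H$ is a Hamiltonian on an open subset of $G$ which projects to $H$ under both $s$ and $t$. It is not required to be positive. We first show that positivity can always be arranged.

\begin{lemma}
\label{lem-positive}
If $H$ has a lift near every arrow, then it extends to a 1-metric.
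\end{lemma}
\pf
Let $L$ be a lift near $g$. If $R$ is a local section of $\ker ds$ and $R'$ is one of $\ker dt$, then $L+RR'$ is again a lift. So we may change the value $L_g$ by any sum of products of a vector in $\ker d_gs$ with a vector in $\ker d_gt$.

Let $E_s$ and $E_t$ be the images of $s^*$ and $t^*$ in $T_g^*G$. They are the annihilators of $\ker d_gs$ and $\ker d_gt$, and $L_g$ is positive definite on each of them. Write
$$T_g^*G=(E_s\cap E_t)\oplus E_s'\oplus E_t'\oplus E'',$$
where $E_s'$ and $E_t'$ are the $L_g$-orthogonal complements of $E_s\cap E_t$ in $E_s$ and $E_t$. A linear function on $E_t'$, extended by zero on the other summands, is a vector in $\ker d_gs$. Likewise one on $E_s'$ is a vector in $\ker d_gt$. We may therefore remove the terms of $L_g$ which pair $E_s'$ with $E_t'$. After this, $L_g$ is positive definite on $E_s+E_t$.

Next add $c\sum R_i^2$, where the $R_i$ form a basis of $\ker d_gs\cap\ker d_gt$. This is again an allowed change. The added form is nonnegative and its null space is $E_s+E_t$, so for large $c$ the result is positive definite at $g$, and hence near $g$.

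Being a positive lift is a pointwise convex condition. A partition of unity thus gives a positive lift on all of $G$. Its average with its image under inversion is a 1-metric extending $H$.
\qed

\begin{prop}
\label{prop-arrows}
A metric $H$ on $M$ extends to a 1-metric if and only if it is Killing. For this it suffices that {\rm (K1)} hold and that {\rm (K2)} hold for one local bisection through each arrow. If the source fibres are connected, {\rm (K1)} suffices.
\end{prop}
\pf
{\bf Step 1.} We write the condition for a lift in a chart. Let $\sigma$ be a local bisection through an arrow $g$ from $x$ to $y$. Near $x$, include $\sigma=\sigma_0$ in a family of local bisections $\sigma_u$, with $u$ in a ball around $0\in\R^r$, such that $(u,z)\mapsto\sigma_u(z)$ is a diffeomorphism onto a neighborhood of $g$. Put
$$\phi_u=t\circ\sigma_u,\qquad Z_{j,u}=\frac{\partial\phi_u}{\partial u_j}\circ\phi_u^{-1},\qquad X_{j,u}=\phi_u^*Z_{j,u}.$$
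The fields $\partial/\partial u_j$ form a frame of $\ker ds$. Hence $Z_{1,u},\dots,Z_{r,u}$ are the anchors of a local frame of $A$ which depends smoothly on $u$. Conjugating by $\sigma_u$ shows that the same holds for the $X_{j,u}$.

Fix frames of $A$ near $x$ and $y$, with anchors $X_j$ and $Z_j$. After shrinking the chart, the members of each of the three families $\{X_j\}$, $\{X_{j,u}\}$, $\{\phi_u^*Z_j\}$ are combinations of the members of each other family, with coefficients smooth in $(u,z)$.

Write covectors on $G$ as $(\lambda,\xi)$, dual to the variables $(u,z)$. Then $s^*\xi=(0,\xi)$, while
$$t^*\xi'=\big(X_{1,u}(\xi),\dots,X_{r,u}(\xi);\,\xi\big),\qquad\text{where }\xi=\phi_u^*\xi'.$$
The Hamiltonians which project to $H$ under $s$ are those of the form
$$H(\xi)+\sum_j\lambda_j\,\ell_j(\lambda,\xi),$$
with each $\ell_j$ linear in $(\lambda,\xi)$ and smooth in $(u,z)$. Such a Hamiltonian projects to $H$ under $t$ exactly when $\phi_u^*H-H$ is obtained from the sum by substituting $\lambda_j=X_{j,u}(\xi)$. The $\ell_j$ can be chosen freely and independent of $\lambda$. Therefore $H$ has a lift near $g$ if and only if, for $(u,z)$ near $(0,x)$,
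\begin{equation}
\label{eq-lift}
\phi_u^*H-H=\sum_jX_j\,Y_{j,u}
\end{equation}
for some vector fields $Y_{j,u}$ depending smoothly on $u$.

\medskip\noindent
{\bf Step 2.} Suppose that $H$ extends to a 1-metric. Then (\ref{eq-lift}) holds for every $g$ and $\sigma$, and setting $u=0$ gives (K2). Next take $\sigma$ to be the unit section, and differentiate (\ref{eq-lift}) at $u=0$. We obtain $\cL_{Z_{j,0}}H\in\cJ$. The fields $Z_{j,0}$ generate $\cF$ near $x$, so (K1) follows from (\ref{eq-leibniz}).

\medskip\noindent
{\bf Step 3.} Conversely, assume (K1), and assume $\phi_0^*H-H\in\cJ$ near $x$. We have
$$\frac{\partial}{\partial u_j}\,\phi_u^*H=\phi_u^*\big(\cL_{Z_{j,u}}H\big).$$
Expand $Z_{j,u}$ in terms of the $Z_k$. By (K1) and (\ref{eq-leibniz}), $\cL_{Z_{j,u}}H=\sum_kZ_kW_{jk,u}$, with vector fields $W_{jk,u}$ smooth in $u$. Pulling back by $\phi_u$, we see that each derivative $\partial(\phi_u^*H)/\partial u_j$ has the form of the right side of (\ref{eq-lift}). The $X_j$ do not depend on $u$, so integration along the segment from $0$ to $u$ shows that $\phi_u^*H-\phi_0^*H$ has this form too. Adding $\phi_0^*H-H$ gives (\ref{eq-lift}).

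Thus $H$ has a lift near $g$. If this holds for every $g$, Lemma \ref{lem-positive} provides a 1-metric.

\medskip\noindent
{\bf Step 4.} Assume only (K1), and let $G'$ be the open set of arrows near which $H$ has a lift. By Steps 1 and 3, an arrow lies in $G'$ exactly when some local bisection through it satisfies (K2). Since bisections preserve $\cJ$, the set $G'$ is a subgroupoid, and it contains the units. Its cosets partition each source fibre into open sets. If these fibres are connected, then $G'=G$.
\qed

\section{Extension to the nerve}
\label{sec-nerve}

From now on $G$ is proper. We fix invariant probability measures $\nu^x$ on the fibres $t^{-1}(x)$, as in Theorem \ref{thm-haar}. The following construction is due to del Hoyo and Fernandes \cite{dHF1,dHF2}. We include the proof because we need the formula for the metric on $M$.

\begin{prop}
\label{prop-nerve}
Let $L$ be a metric on $G$ which projects under $s$ to a metric on $M$. Then there is a simplicial metric $(H_n)$ with
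$$H_0(\xi)=\int_{t^{-1}(x)}L_k(t^*\xi)\,d\nu^x(k),\qquad\xi\in T_x^*M.$$
In particular, a metric which extends to a 1-metric extends to a simplicial metric.
\end{prop}
\pf
Let $P_n$ be the manifold of $(n+1)$-tuples $(g_0,\dots,g_n)$ of arrows with a common source. A tangent vector to $P_n$ is a tuple $(w_0,\dots,w_n)$ for which all the vectors $ds(w_i)$ equal a single vector $w$. Give it the squared length $|w|^2+\sum_i|w_i'|^2$, where $w_i'$ is the orthogonal projection of $w_i$ to $\ker ds$. This defines a metric $L_n$ on $P_n$, with $L_0=L$. Permuting the arrows is an isometry, and omitting one is a Riemannian submersion $P_n\to P_{n-1}$.

The map $\pi:P_n\to G^{(n)}$, $(g_i)\mapsto(g_ig_j^{-1})$, is a submersion which commutes with permutations and omissions. Its fibre over $z=(g_{ij})$ is parametrized by $k\mapsto(g_{ij}k)_i$. Here $j$ is any fixed index and $k$ runs over $t^{-1}(x_j)$, where $x_j$ is the source of $g_{ij}$. The parametrizations for different $j$ differ by left translations. So the measures $\nu^{x_j}$ all define the same probability measure $\nu_z$ on $\pi^{-1}(z)$. Set
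$$H_n(\zeta)=\int_{\pi^{-1}(z)}L_n(\pi^*\zeta)\,d\nu_z,\qquad\zeta\in T_z^*G^{(n)}.$$
This is smooth, positive definite and $S_{n+1}$-invariant. Omitting an index maps fibres of $\pi$ bijectively to fibres of $\pi$ and preserves the measures. Hence $H_n$ projects to $H_{n-1}$ under each face map.

For $n=0$ we have $P_0=G$ and $\pi=t$, which gives the stated formula. If $L$ is a 1-metric extending $H$, the integrand is the constant $H(\xi)$, so $H_0=H$.
\qed

A metric $L$ as in the proposition exists over any given metric on $M$: choose a complement to $\ker ds$, declare it orthogonal to $\ker ds$, and lift the metric to it. So 0-metrics exist on every proper groupoid, as was first shown in \cite{PPT}.

\section{Taylor series and the defect}
\label{sec-taylor}

Fix $x\in M$, and put $K=G_x$ and $V=N_x$. By Theorem \ref{thm-normal}, the restriction of $G$ to a neighborhood $B\times W$ of $x$ is the product of the pair groupoid of a ball $B$ with $K\ltimes W$, where $W$ is an invariant ball in $V$. We call this a {\bf normal chart} at $x$, and write $(y,v;\zeta,\xi)$ for the points of its cotangent bundle. In it, $\cF$ is generated by the fibrewise linear functions $\zeta_i$ and $\mu_a(v,\xi)$, and
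$$C=\{\zeta=0,\ (v,\xi)\in Z\}.$$

A germ of a Hamiltonian at $x$ is {\bf formally in} $\cJ$ if its Taylor series at $x$ is a combination, with formal power series coefficients, of the Taylor series of generators of $\cJ$. This notion does not depend on coordinates. It is preserved by $\cL_X$ for $X\in\cF$, and by local bisections which fix $x$.

\begin{lemma}
\label{lem-formal}
A Hamiltonian on an open subset of $M$ belongs to $\cJ$ if it is formally in $\cJ$ at each point of that subset.
\end{lemma}
\pf
The assertion is local. In a normal chart, $\cJ$ is generated by the products of the $\zeta_i$ and $\mu_a$ with the fibre coordinates. These are finitely many Hamiltonians with polynomial coefficients, so Theorem \ref{thm-malgrange} applies.
\qed

For a Hamiltonian $Q$ near $x$, expand in a normal chart
\begin{equation}
\label{eq-taylor}
Q(y,v;0,\xi)\sim\sum_{\alpha,d}y^\alpha\,Q_{\alpha,d}(v,\xi),
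\end{equation}
where $Q_{\alpha,d}$ is homogeneous of degree $d$ in $v$ and quadratic in $\xi$.

\begin{lemma}
\label{lem-taylor}
If $Q\in\cI$, then every $Q_{\alpha,d}$ lies in $I(V)$. A Hamiltonian $Q$ is formally in $\cJ$ at $x$ if and only if every $Q_{\alpha,d}$ lies in $J(V)$.
\end{lemma}
\pf
Let $Q\in\cI$ and $(v,\xi)\in Z$. The function $(y,\tau)\mapsto Q(y,\tau v;0,\xi)$ vanishes near the origin. Its Taylor coefficients are the numbers $Q_{\alpha,d}(v,\xi)$, which proves the first assertion.

For the second, note that the terms of $Q$ involving $\zeta$ always lie in $\cJ$. So $Q$ is formally in $\cJ$ exactly when the series (\ref{eq-taylor}) is a formal combination of the products $\mu_a\xi_j$. These products are homogeneous in $v$ and independent of $y$. Hence this happens exactly when each $Q_{\alpha,d}$ is a polynomial combination of them.
\qed

\begin{prop}
\label{prop-good}
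Let $H$ be a 0-metric, and suppose that $x$ is not obstructing. Then $\cL_XH$ and $\phi^*H-H$ are formally in $\cJ$ at $x$, for every $X\in\cF$ and every local bisection defined near $x$.
\end{prop}
\pf
If $x$ is not fixed, then $I(V)=J(V)$, and the result follows from Lemmas \ref{lem-I} and \ref{lem-taylor}.

If $x$ is fixed, the normal chart is $K\ltimes W$. On $W$, write $H=\bar H+Q$, where $\bar H=\int_Kk^*H\,dk$. The metric $\bar H$ is $K$-invariant. It thus satisfies (K1) for the generators $\mu_a$, and (K2) for the constant bisections. By Proposition \ref{prop-arrows} it is Killing for $K\ltimes W$.

The remainder $Q$ lies in $\cI$ by Lemma \ref{lem-I}, and its average over $K$ is zero. Since the action is linear, each homogeneous Taylor component $Q_d\in I(V)$ also has average zero. But $K$ acts trivially on $D(V)$, so $Q_d$ has the same class in $D(V)$ as its average. Hence $Q_d\in J(V)$ for all $d$, and $Q$ is formally in $\cJ$ at $x$.

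Every local bisection defined near $x$ fixes $x$, and its germ is a germ of a bisection of $K\ltimes W$. So $\cL_XQ$ and $\phi^*Q-Q$ are formally in $\cJ$ at $x$. Adding the corresponding expressions for $\bar H$, which lie in $\cJ$, completes the proof.
\qed

\begin{prop}
\label{prop-bad}
If $M$ has an obstructing point, then the Killing metrics are nowhere dense among the 0-metrics.
\end{prop}
\pf
Take a normal chart at an obstructing point $x$. We choose a polynomial $q\in I(V)$, homogeneous of some degree $d$ in $v$, a function $\chi$ with compact support in the chart and equal to $1$ near $x$, and a local bisection near $x$.

If $x$ is not fixed, choose $q\notin J(V)$. Take a bisection with $\phi(x)\ne x$, and let $\chi$ vanish near $\phi(x)$. If $x$ is fixed, choose $q$ and $k\in K$ with $k^*q-q\notin J(V)$, and take the constant bisection $k$.

Put $Q=\chi q$, extended by zero to $M$. Then $Q\in\cI$. Near $x$, the Hamiltonian $\phi^*Q-Q$ equals $-q$ in the first case and $k^*q-q$ in the second. In both cases
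\begin{equation}
\label{eq-bad}
(\phi^*Q-Q)_{0,d}\notin J(V).
\end{equation}

Let ${\cal E}$ be the set of 0-metrics $H$ with $(\phi^*H-H)_{0,d}\in J(V)$. It contains all Killing metrics, by Lemma \ref{lem-taylor}. It is closed, being defined by linear conditions on the $d$-jets of $H$ at $x$ and $\phi(x)$.

For any 0-metric $H$ and all small $\varepsilon$, the Hamiltonian $H+\varepsilon Q$ is positive definite and agrees with $H$ on $C$. It is therefore a 0-metric. By (\ref{eq-bad}), it belongs to ${\cal E}$ for at most one value of $\varepsilon$. So ${\cal E}$ has empty interior.
\qed

\section{Representations without defect}
\label{sec-without}

A module for a complex reductive group is {\bf 1-large} if its principal isotropy groups are finite and, for each $j\ge1$, the points with $j$-dimensional stabilizer form a set of codimension at least $j+1$. This notion, due to Schwarz, is unaffected by dividing the group by a finite subgroup which acts trivially. We use the following results from Sections 3 and 4 of \cite{HS}.
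\begin{enumerate}
\item[(i)] If a unitary representation of a compact group is 1-large for the complexified group, then the components of its moment map generate the ideal of smooth functions vanishing on the zero level.
\item[(ii)] A faithful module for a complex torus is 1-large if $0$ lies in the interior of the convex hull of its weights.
\item[(iii)] A nonzero $SL_2(\C)$-module without trivial summands is 1-large unless it is $\C^2$, $\C^2\oplus\C^2$, or the adjoint module.
\item[(iv)] A connected simple group has, up to isomorphism, only finitely many modules without trivial summands which are not 1-large.
\end{enumerate}

\begin{prop}
\label{prop-vanish}
Let $V$ be an orthogonal representation of a compact Lie group, and let $K_0$ be the identity component of its image in $O(V)$. Let $V'$ be the orthogonal complement of the subspace fixed by $K_0$. Then $D(V)=0$ in each of the following cases:
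\begin{enumerate}
\item $V'\otimes\C$ is 1-large for the complexification of $K_0$;
\item $K_0$ is a torus, possibly trivial;
\item $K_0=SO(V')$.
\end{enumerate}
\end{prop}
\pf
The functions $\mu_a$ depend only on $K_0$, and involve only the variables in $V'\times V'^*$. It is enough to show that they generate the ideal of all polynomials on $V'\times V'^*$ which vanish on their common zeros. Indeed, we can then expand an element of $I(V)$ in the remaining variables and apply this to each coefficient.

In case 1, identify $(v,\xi)$ with $v+i\xi\in V'\otimes\C$. Up to sign, the $\mu_a$ are the components of the moment map of this unitary representation. By (i), a polynomial vanishing on their zeros is a combination of them with smooth coefficients. The $\mu_a$ are homogeneous, so taking Taylor polynomials at the origin gives polynomial coefficients.

In case 2 there is nothing to prove if $K_0$ is trivial. Otherwise $V'\otimes\C$ is faithful and its set of weights is symmetric about $0$. By (ii), we are in case 1.

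In case 3, the $\mu_a$ span the $2\times2$ minors of the matrix with rows $v$ and $\xi$. Their real zeros, the matrices of rank at most one, are Zariski dense in the complex matrices of rank at most one. It is classical that the ideal of this variety is generated by the minors.
\qed

\section{Proof of the main theorem}
\label{sec-proof}

Here again is the statement.

\medskip\noindent
{\bf Theorem \ref{thm-main}}\ {\em
Let $G\arrows M$ be a proper Lie groupoid.

{\rm (A)} For a metric $H$ on $M$ the following are equivalent: $H$ extends to a 1-metric; $H$ extends to a 2-metric; $H$ extends to a simplicial metric; $H$ is Killing for $G$. If the source fibres are connected, condition {\rm (K1)} alone is sufficient.

{\rm (B)} Every 0-metric extends if and only if $M$ has no obstructing point. If there is an obstructing point, then the 0-metrics which extend are nowhere dense among all 0-metrics.
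}

\medskip
\pf
A simplicial metric contains a 2-metric, and a 2-metric projects to a 1-metric. Proposition \ref{prop-nerve} leads back from a 1-metric to a simplicial metric without changing $H$. Together with Proposition \ref{prop-arrows}, this proves (A).

Suppose that no point is obstructing, and let $H$ be a 0-metric. By Proposition \ref{prop-good}, the Hamiltonians $\cL_XH$ and $\phi^*H-H$ are formally in $\cJ$ at every point of their domains. By Lemma \ref{lem-formal} they belong to $\cJ$. So $H$ is Killing, and it extends by (A).

If some point is obstructing, then (A) and Proposition \ref{prop-bad} show that the 0-metrics which extend are nowhere dense. Since 0-metrics exist, some of them do not extend.
\qed

\begin{cor}
\label{cor-positive}
Every 0-metric on a proper groupoid extends to a simplicial metric if, at each point $x$, the identity component of $G_x$ acts on $N_x$ through an abelian group or $\dim N_x\le3$. The bound $3$ cannot be raised.
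\end{cor}
\pf
A closed connected subgroup of $SO(n)$ with $n\le3$ is a torus or $SO(3)$. So Proposition \ref{prop-vanish} gives $D(N_x)=0$ in all these cases. The last assertion follows from Example \ref{ex-su2}.
\qed

On a regular proper groupoid, the identity component of $G_x$ acts trivially on $N_x$. The corollary thus contains the extension theorem of \cite{dHdM}. At the other extreme, (iv) shows that for a given compact connected simple isotropy group only finitely many normal representations, up to trivial summands, can have a defect. For $SU(2)$ there is exactly one.

\begin{cor}
\label{cor-su2}
Let $SU(2)$ act on a manifold $M$. Every 0-metric on the action groupoid extends to a simplicial metric if and only if there is no fixed point whose tangent space is the sum of $\C^2$ and a trivial representation.
\end{cor}
\pf
At a point which is not fixed, the identity component of the stabilizer is a torus, so the defect vanishes. At a fixed point, write the tangent space as the sum of a trivial representation and a representation $V'$ without trivial summands. The module $\C^2$ is not the complexification of a real representation of $SU(2)$. So by (iii), $V'\otimes\C$ is 1-large unless $V'$ is $0$, $\R^3$ or ${\mathbb H}$. Proposition \ref{prop-vanish} covers every case but the last.

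If $V'={\mathbb H}$, the polynomial $q$ of Example \ref{ex-su2} lies in $I(T_xM)$. It does not lie in $J(T_xM)$, as we see by setting the additional variables to zero. It changes sign under $-1$, so the point is obstructing.
\qed

We end with three remarks on the obstruction.

\begin{rmk}
{\em
Normal representations are invariant under Morita equivalence, but fixed points are not. Indeed, the product of $G$ with the pair groupoid of $\R$ is equivalent to $G$ and has no fixed points. Hence all 0-metrics extend on all groupoids equivalent to $G$ if and only if $D(N_x)=0$ for every $x$.
}
\end{rmk}

\begin{rmk}
{\em
The obstruction is not seen by the uniform topology. Let $H$ be a 0-metric and $0<\varepsilon<1$. Apply Proposition \ref{prop-nerve} to a metric on $G$ which projects to $H$ under $s$. The resulting Killing metric $H_0$ agrees with $H$ on $C$, since $t^*\xi=s^*(k^{-1}\xi)$ for conormal $\xi$. At each point $x$, the form $H-H_0$ vanishes on $C_x$, so it is the value at $x$ of a local section of $\cJ$. A partition of unity gives a global section $Q$ of $\cJ$ with $|H-H_0-Q|\le\varepsilon H$. Then $H_0+Q$ is a Killing metric, uniformly close to $H$ and equal to it on $C$.
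}
\end{rmk}

\begin{rmk}
{\em
Theorem \ref{thm-main} reduces the extension problem for a given groupoid to algebra, but we have not listed all representations with nonzero defect. It would be especially interesting to compute the defect of the adjoint representation of a compact group of higher rank. It vanishes if the commuting scheme of the complexified Lie algebra is reduced, but only the part of that statement which is quadratic in one variable is needed.
}
\end{rmk}

\appendix

\section{Appendix: Normal form, averaging and division}

The local normal form below follows from the linearization theorem for proper groupoids. That theorem is due to Weinstein \cite{We}, who proved the regular case and the reduction to a slice, and to Zung \cite{Zu}, who treated fixed points. See also \cite{CS}, and \cite{PPT} for this local version.

\begin{thm}
\label{thm-normal}
Let $G\arrows M$ be proper and let $x\in M$. There are an open ball $B$ with the dimension of the orbit through $x$, a $G_x$-invariant open ball $W\subseteq N_x$, and a diffeomorphism from a neighborhood $U$ of $x$ onto $B\times W$ taking $x$ to $(0,0)$, under which $G|_U$ is isomorphic to the product of the pair groupoid $B\times B\arrows B$ and the action groupoid $G_x\ltimes W$.
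\end{thm}

The measures in the next statement are obtained by multiplying a smooth Haar system by a cutoff function of the source; see \cite{Tu} and \cite{Cr}.

\begin{thm}
\label{thm-haar}
On a proper Lie groupoid there is a smooth family of nonnegative densities $\nu^x$ on the fibres $t^{-1}(x)$, each of total mass one, which is invariant under left translations and on whose support $t$ is proper.
\end{thm}

The last result is Malgrange's division theorem, in its form for modules; see Chapter VI of \cite{Ma} or Chapter VI of \cite{To}.

\begin{thm}
\label{thm-malgrange}
Let $U\subseteq\R^m$ be open, and let $F_1,\dots,F_p:U\to\R^n$ be real analytic. A smooth map $F:U\to\R^n$ can be written as $\sum f_iF_i$ with smooth functions $f_i$ if and only if, at each point of $U$, its Taylor series is a combination of the Taylor series of the $F_i$ with formal power series coefficients.
\end{thm}

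\end{document}
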